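\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Matchings in $k$-partite $k$-graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$ and $\e>0$. Consider a $k$-partite $k$-graph whose parts have size $n$ and whose minimum codegrees into the $k$ parts are $a_1\ge\dots\ge a_k$. Han, Zang and Zhao proved that if $n$ is large and $a_2>\e n$, then there is a matching of size $\min\{n-1,\sum_i a_i\}$. We give a short, self-contained proof of this theorem, in which $n$ need only exceed a polynomial in $k$ and $1/\e$.

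The original proof uses lattice-based absorption and analyzes two extremal cases. Ours replaces these by exchanges that remove at most five edges of a matching at a time. In a separate section we also give a short proof of the result of Bowtell and Mycroft that the assumption on $a_2$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-partite $k$-graph} $H$ is given by disjoint vertex sets $V_1,\dots,V_k$, its \emph{parts}, and a set of \emph{edges} $E(H)\subseteq V_1\times\dots\times V_k$. A \emph{matching} is a set of pairwise disjoint edges, and $\nu(H)$ denotes the largest size of a matching. A vertex set is \emph{crossing} if no two of its vertices lie in the same part. A \emph{neighbor} of a crossing $(k-1)$-set is a vertex that completes it to an edge. The \emph{partite minimum codegree} $\delta_{[k]\setminus\{i\}}(H)$ is the least number of neighbors of a crossing $(k-1)$-set that avoids $V_i$.

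Codegree conditions for large matchings are well understood in general $k$-graphs. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} found the exact threshold for a perfect matching, which is about half the number of vertices. They also showed that a fraction of about $1/k$ suffices if up to $k$ vertices may stay uncovered, and Han \cite{Han} made this bound exact.

The same gap appears in $k$-partite $k$-graphs with parts of size $n$. Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} obtained a perfect matching when two of the partite minimum codegrees exceed $n/2$. K\"uhn and Osthus \cite{KO} obtained a matching of size $n-k+2$ when all of them are at least $n/k$, and R\"odl and Ruci\'nski \cite[Problem 3.14]{RR} asked if this size can be raised to $n-1$. For large $n$, positive answers were given independently by Lu, Wang and Yu \cite{LWY} and by Han, Zang and Zhao \cite{HZZ}. The latter authors proved the following more general theorem, and our purpose is to give a simpler proof of it.

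\begin{theorem}[Main Result, {\cite[Theorem 1.1]{HZZ}}]\label{thm:main}
Given $k\ge3$ and $\e>0$, let $n$ be sufficiently large. Suppose that $H$ is a $k$-partite $k$-graph with parts of size $n$, and that the numbers $a_i:=\delta_{[k]\setminus\{i\}}(H)$ satisfy $a_1\ge\dots\ge a_k$ and $a_2>\e n$. Then $\nu(H)\ge\min\{n-1,\sum_{i=1}^k a_i\}$.
\end{theorem}

Neither term of the minimum can be increased, see \cite{HZZ}. In the \emph{space barrier}, the edges are the crossing $k$-sets that meet a fixed set with $a_i$ vertices in each $V_i$. In the \emph{divisibility barrier}, they are the crossing $k$-sets with an even number of vertices in a fixed set of odd size.

The proof in \cite{HZZ} treats separately the hypergraphs close to each barrier, using perfect matching theorems of Pikhurko and of Daykin and H\"aggkvist. For the remaining hypergraphs it needs two absorbing lemmas, one of them lattice-based. Bowtell and Mycroft \cite{BM} later removed the assumption on $a_2$, but they use Theorem~\ref{thm:main} as an ingredient, and we know of no other proof of it. Our proof keeps only the elementary absorbing lemma and never compares $H$ with either barrier.

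Throughout, $k\ge 3$, $H$ is a $k$-partite $k$-graph with parts of size $n$, $a_i:=\delta_{[k]\setminus\{i\}}(H)$ and $a:=\sum_{i=1}^k a_i$. We call $H$ \emph{deficient} if $\nu(H)<\min\{n-1,a\}$.

A \emph{layout} is a partition $\cP$ of $V(H)$ into $n$ crossing $k$-sets, called \emph{rows}. The rows that are edges form a matching $M(\cP)$, and the other rows are \emph{holes}. Every matching extends to a layout. For crossing $k$-sets $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$, let $x[i,y]$ be the result of replacing $x_i$ by $y_i$ in $x$. We say that $x$ \emph{$i$-hits} $y$ if $x[i,y]\in E(H)$. We say that $x$ \emph{hits} $y$ if this holds for some $i$, and that $x$ \emph{misses} $y$ otherwise. In particular, a hole misses itself. The basic way to enlarge a matching is the following exchange from \cite{KO}.

\begin{fact}\label{fact:switch}
If a hole $f$ $i$-hits a hole $g$, then $f[i,g]$ can be added to $M(\cP)$. If a hole $f$ $i$-hits $e\in M(\cP)$ and another hole $g$ $j$-hits $e$, where $i\ne j$, then $e$ can be replaced by the two disjoint edges $f[i,e]$ and $g[j,e]$. \qed
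\end{fact}

A layout is \emph{$\ell$-tight} if no hole hits a hole and every hole misses at most $\ell$ rows. Theorem~\ref{thm:main} follows from the three theorems below. The first two find a tight layout in a deficient $k$-graph, and the third turns a tight layout into the required matching.

\begin{theorem}[Large $a_3$]\label{thm:three}
Let $0<\delta\le 1$ and $n\ge2$ satisfy $n/\ln n\ge 10k^3\delta^{-4}$. If $H$ is deficient and $a_1,a_2,a_3\ge\delta n$, then $H$ has a $k\delta n$-tight layout.
\end{theorem}

\begin{theorem}[Small $a_3$]\label{thm:two}
If $H$ is deficient and $b:=a_3+\dots+a_k$, then $H$ has a $(4b+k)$-tight layout.
\end{theorem}

\begin{theorem}[Tight layouts]\label{thm:tight}
If $H$ has an $\ell$-tight layout and $a_1,a_2\ge 24k\ell$, then $H$ is not deficient.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\e<1$. Put $\delta:=\e/(100k^2)$, let $n\ge2$ satisfy $n/\ln n\ge10k^3\delta^{-4}=10^9k^{11}\e^{-4}$, and put $\ell:=4k\delta n$. Suppose that $H$ is deficient. If $a_3\ge\delta n$, then Theorem~\ref{thm:three} gives an $\ell$-tight layout. If $a_3<\delta n$, then $4b+k\le4(k-2)\delta n+k\le\ell$, and Theorem~\ref{thm:two} gives one. Since $24k\ell<\e n<a_2\le a_1$, this contradicts Theorem~\ref{thm:tight}.
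\end{proof}

The main new step is Lemma~\ref{lem:merge}, from which Theorem~\ref{thm:tight} follows. It gains one edge by merging two holes, and it places a condition on only one of the two holes it is given. We have no control over the row that is left over, but that row can serve as the unrestricted hole in the next application. Hence exceptional vertices never accumulate, and no cleaning or balancing is needed.

Section~2 contains the absorbing lemma. It is due in essence to \cite{RRS}, with partite versions in \cite{HZZ,LWY}, and we prove it greedily. Theorems~\ref{thm:three}--\ref{thm:tight} are proved in Sections~3--5. The count in Section~3 is close to those used for almost perfect matchings in \cite{Han,HZZ,LWY}, and the exchange in Section~4 is in the spirit of \cite{AGS}. These sections use no outside results. Section~6, which is not needed for Theorem~\ref{thm:main}, derives the extension of Bowtell and Mycroft with the help of a theorem of Haxell \cite{Hax}.

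\medskip
\noindent\textbf{Notation}: We write $[k]:=\{1,\dots,k\}$, and $V(F)$ for the union of a set $F$ of edges. The vertex of a crossing $k$-set $x$ in $V_i$ is always $x_i$. When a layout is fixed, $N_i(x)$ is the set of rows that $x$ $i$-hits. Distinct neighbors of $x\setminus\{x_i\}$ lie in distinct rows, so
\begin{equation}\label{eq:deg}
|N_i(x)|\ge a_i\quad\text{for every crossing $k$-set $x$ and every $i\in[k]$.}
\end{equation}

\section{Absorbing Edges in $k$-Partite $k$-Graphs}

In this section we show that three large codegrees allow a small matching to supply the last few edges.

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Let $\delta$ and $n$ be as in Theorem~\ref{thm:three}, and suppose that $a_1,a_2,a_3\ge\delta n$. Then $H$ has a matching $M_0$ of size at most $\delta n/(2k)$ with the following property. If $M_0$ is contained in a matching of size at least $n-k$, then $\nu(H)\ge n-1$.
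\end{lemma}

\begin{proof}
Let $t:=\lceil4k\delta^{-3}\ln n\rceil$, so that $kt\le\delta n/(2k)$. By a \emph{pair} we mean a pair $(f,g)$ of disjoint crossing $k$-sets. An edge $e$ \emph{absorbs} $(f,g)$ if $e\cup f\cup g$ contains two disjoint edges.

Fix a pair $(f,g)$ and a matching $M'$ of size at most $(k-1)t$. The set $V(M')\cup f\cup g$ has at most $kt$ vertices in each part. Outside this set, choose $e_4,\dots,e_k$ arbitrarily, and then choose $e_1$, $e_2$, $e_3$ in turn so that
\[
(e_1,f_2,\dots,f_k),\qquad (g_1,e_2,g_3,e_4,\dots,e_k),\qquad e:=(e_1,\dots,e_k)
\]
are edges. The first two are disjoint, so $e$ absorbs $(f,g)$. The number of choices is at least
\[
(n-kt)^{k-3}(\delta n-kt)^3\ge\left(1-\tfrac1{2k}\right)^k\delta^3n^k\ge\delta^3n^k/2.
\]
As $H$ has at most $n^k$ edges, for any family of pairs there is an edge that avoids $V(M')$ and absorbs at least a $\delta^3/2$ fraction of the family.

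Now pick $t$ disjoint edges one at a time, each absorbing at least this fraction of the pairs not absorbed so far. Since $n^{2k}(1-\delta^3/2)^t<1$, every pair is absorbed by one of these $t$ edges. Build $k-1$ such groups of edges, always avoiding the vertices already used, and let $M_0$ be their union.

Consider a matching of size at least $n-k$ that contains $M_0$. While its size is at most $n-2$, take an uncovered pair and an edge absorbing it from a group not used before, and replace this edge by two edges. After at most $k-1$ steps the size is at least $n-1$.
\end{proof}

\section{Three large codegrees: proof of Theorem~\ref{thm:three}}

We first show that if a small matching does not extend to an almost perfect one, then the holes of a largest extension hit many rows.

\begin{lemma}[Almost perfect matching]\label{lem:count}
Suppose that $\nu(H)<a$.
\begin{itemize}
\item[(i)] Let $M_0$ be a matching, and let $\cP$ have the most edges among the layouts containing $M_0$. If $\cP$ has more than $k$ holes, then each of them hits at least $a+k-k^2|M_0|$ edges of $M(\cP)$.
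\item[(ii)] We have $\nu(H)\ge n-k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $M:=M(\cP)$, let $g$ be a hole, and let $s$ be the number of edges of $M$ that $g$ hits. Fix a set $K$ of $k+1$ holes that includes $g$. For $e\in M$, let $w(e)$ be the number of pairs $(h,i)\in K\times[k]$ such that $h$ $i$-hits $e$. By Fact~\ref{fact:switch} no hole hits a hole, so \eqref{eq:deg} gives $\sum_{e\in M}w(e)\ge(k+1)a$.

Let $e\in M\setminus M_0$. By Fact~\ref{fact:switch}, any two pairs counted by $w(e)$ agree in a coordinate. So they all have the same $h$, or they all have the same $i$. Therefore $w(e)\le k+1$, and $w(e)\le k$ if $g$ misses $e$. For $e\in M_0$ we use the trivial bound $w(e)\le k+k^2$. Since $|M|\le a-1$, we get
\[
(k+1)a\le k(a-1)+s+k^2|M_0|,
\]
which is (i). If (ii) failed, then (i) with $M_0=\emptyset$ would give $\nu(H)\ge a+k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
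Take $M_0$ from Lemma~\ref{lem:abs}, and let $\cP$ have the most edges among the layouts containing $M_0$. By Fact~\ref{fact:switch}, no hole hits a hole. Since $\nu(H)<n-1$, the choice of $M_0$ shows that $\cP$ has more than $k$ holes. By Lemma~\ref{lem:count}(ii) we have $a+k>n$. So by Lemma~\ref{lem:count}(i), every hole misses at most $k^2|M_0|\le k\delta n$ rows.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

Here every maximum matching gives a tight layout.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\cP$ be a layout with $\nu(H)$ edges. No hole hits a hole, and there are at least two holes. By Lemma~\ref{lem:count}(ii) there are at most $k$. Fix a hole $g$ and put
\[
X:=M(\cP)\setminus\bigl(N_1(g)\cup N_2(g)\bigr).
\]
Every row missed by $g$ is a hole or lies in $X$, so it is enough to show that $|X|\le4b$.

\begin{claim}\label{clm}
Let $\cQ$ be a layout with $\nu(H)$ edges in which $g$ and $x\neq g$ are holes, and let $i\in\{1,2\}$. Then $x$ $i$-hits all but at most $b-1$ members of $X\cap\cQ$.
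\end{claim}

\begin{proof}
Let $j:=3-i$. By Fact~\ref{fact:switch}, the sets $N_i(x)$ and $N_j(g)$, taken in $\cQ$, are disjoint subsets of $M(\cQ)$. So at most $\nu(H)-a_1-a_2\le b-1$ edges of $M(\cQ)$ lie in neither. No member of $X$ lies in $N_j(g)$.
\end{proof}

Let $f\ne g$ be a hole of $\cP$ and put $X':=X\cap N_1(f)\cap N_2(f)$. Claim~\ref{clm} with $\cQ=\cP$ gives $b\ge1$ and $|X|\le|X'|+2b$. We may thus assume that $|X'|\ge2b$.

For $e\in X'$ and $i\in\{1,2\}$, replace the rows $f,e$ of $\cP$ by $f[i,e]$ and $e[i,f]$. The first is an edge, so the second is a hole by maximality. Claim~\ref{clm} shows that $e[i,f]$ $2$-hits all but at most $b-1$ members of $X'\setminus\{e\}$. Hence each of the two conditions
\[
d[1,f]\text{ $2$-hits }e,\qquad\qquad e[2,f]\text{ $2$-hits }d
\]
fails for at most $(b-1)|X'|$ ordered pairs $(d,e)$ of distinct members of $X'$. Since $|X'|-1>2(b-1)$, some pair satisfies both. Then
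\[
(d_1,f_2,f_3,\dots,f_k),\qquad(f_1,e_2,d_3,\dots,d_k),\qquad(e_1,d_2,e_3,\dots,e_k)
\]
are three disjoint edges inside $f\cup d\cup e$. Using them in place of $d$ and $e$ enlarges $M(\cP)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}}

If a layout has fewer than $a$ edges and has $k$ distinct holes $x^1,\dots,x^k$, then either some $N_i(x^i)$ contains a hole or two of these sets intersect, and Fact~\ref{fact:switch} applies. This is the argument of \cite{KO}. It uses only two of the $x^i$ in the end, so it is enough that any two of them can be uncovered at the same time. The next lemma builds such $x^i$ from just two holes.

\begin{lemma}[Merging lemma]\label{lem:merge}
Let $\cP$ be a layout whose matching $M:=M(\cP)$ has size less than $a$, and let $f,g$ be distinct holes. Suppose that $g$ hits no hole other than possibly $f$, that $g$ misses at most $\ell$ rows, and that $a_1,a_2\ge3k\ell$. Then there are a hole $g'\ne f$ and a set $F\subseteq M$ with $|F|\le5$ such that $f\cup g'\cup V(F)$ contains $|F|+1$ disjoint edges.
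\end{lemma}

\begin{proof}
Suppose not. Taking $F=\emptyset$, we see that $f$ hits no hole and that $g$ misses $f$. So $g$ misses every hole, which gives $\ell\ge2$ and
\begin{equation}\label{eq:n}
n\le|M|+\ell\le a-1+\ell.
\end{equation}

Let $h\in\{f,g\}$ and let $F\subseteq M$ with $|F|\le2$. We say that $h$ \emph{releases} a crossing $k$-set $x$ \emph{via} $F$ if $h\cup V(F)$ is the disjoint union of $x$ and $|F|$ edges. For instance, $h$ releases itself via $\emptyset$, and it releases $d[1,h]$ via $\{d\}$ for each $d\in N_1(h)$. We use the following observation repeatedly.
\begin{itemize}
\item[($\dagger$)] Suppose that $f$ releases $x$ via $F$, that $g$ releases $y$ via $F'$, and that $F\cap F'=\emptyset$. If $i\ne j$, then no $e\in M\setminus(F\cup F')$ lies in $N_i(x)\cap N_j(y)$.
\end{itemize}
Otherwise $x[i,e]$, $y[j,e]$ and the edges of the two releases would be $|F|+|F'|+2$ disjoint edges inside $f\cup g\cup V(F\cup F'\cup\{e\})$, contrary to our assumption.

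\medskip
\noindent\emph{Step 1. Find rows that $f$ and $g$ can both use.}
\smallskip

Let $D_i:=N_i(f)\cap N_i(g)\subseteq M$ for $i\in[k]$. By ($\dagger$), these sets are pairwise disjoint, and $g$ misses every row in $N_i(f)\setminus D_i$. Thus $|D_i|\ge a_i-\ell$. By \eqref{eq:n}, the set $Y:=\cP\setminus\bigcup_{i\ne2}D_i$ satisfies
\[
|Y|\le n-\sum_{i\ne2}(a_i-\ell)\le a_2+k\ell-1.
\]
Let $d\in D_1$. By ($\dagger$), each of $N_2(g)$, $N_2(d[1,f])$ and $N_2(d[1,g])$ is contained in $Y\cup\{d\}$. Each has at least $a_2$ members, and so omits at most $k\ell$ members of $Y\cup\{d\}$. Hence the three sets have at least $a_2-2k\ell\ge k$ common members. As also $|D_1|\ge k$, we can choose distinct rows $d^3,\dots,d^k\in D_1$ and distinct rows $e^3,\dots,e^k$ with
\begin{equation}\label{eq:e}
e^j\in N_2(g)\cap N_2(d^j[1,f])\cap N_2(d^j[1,g])\qquad\text{for }3\le j\le k.
\end{equation}
Since $N_1(f)$ and $N_2(g)$ are disjoint subsets of $M$, the sets $F_j:=\{d^j,e^j\}$ are pairwise disjoint $2$-subsets of $M$.

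\medskip
\noindent\emph{Step 2. Define $x^1,\dots,x^k$.}
\smallskip

Put $x^1:=f$, $x^2:=g$ and $F_1=F_2:=\emptyset$. For $j\ge3$ put $x^j:=e^j[2,d^j]$. Writing $d=d^j$ and $e=e^j$, for each $h\in\{f,g\}$ we can partition $h\cup d\cup e$ into
\[
(d_1,h_2,h_3,\dots,h_k),\qquad(h_1,e_2,d_3,\dots,d_k),\qquad x^j=(e_1,d_2,e_3,\dots,e_k).
\]
The first set is an edge because $d\in D_1$, and the second is an edge by \eqref{eq:e}. So for $j\ge 3$, \emph{both} $f$ and $g$ release $x^j$ via $F_j$.

We claim that
\begin{equation}\label{eq:inside}
N_j(x^j)\subseteq M\setminus F_j\qquad\text{for every }j\in[k].
\end{equation}
This is already known for $j\le2$, so let $j\ge3$. Suppose that $x^j$ $j$-hits a hole $y$. Take $h:=f$ if $y\ne f$, and $h:=g$ if $y=f$. Then $x^j[j,y]$ and the two edges displayed above are three disjoint edges inside $h\cup y\cup d\cup e$. As $f\in\{h,y\}$, this contradicts our assumption. Next suppose that $x^j$ $j$-hits $d$ or $e$. The resulting edge lies in $(d\cup e)\setminus\{d_1,e_2\}$. Together with $f[1,d]$ and $g[2,e]$, it gives three disjoint edges inside $f\cup g\cup d\cup e$, again a contradiction. This proves \eqref{eq:inside}.

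\medskip
\noindent\emph{Step 3. Apply the pigeonhole principle.}
\smallskip

By \eqref{eq:deg} we have $\sum_{j=1}^k|N_j(x^j)|\ge a>|M|$. So by \eqref{eq:inside}, there are $i<j$ and an edge of $M\setminus(F_i\cup F_j)$ that lies in $N_i(x^i)\cap N_j(x^j)$. If $i=1$, then $f$ releases $x^i$ via $F_i$ and $g$ releases $x^j$ via $F_j$. If $i\ge2$, the same holds with $f$ and $g$ interchanged. Both cases contradict ($\dagger$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Suppose that $H$ is deficient, so that every layout has at least two holes and fewer than $a$ edges. Let $\cP_0$ be an $\ell$-tight layout. A hole of $\cP_0$ misses all holes of $\cP_0$, so there are at most $\ell$ of them. For every $s\ge0$ we construct a layout $\cP_s$ such that
\begin{itemize}
\item[(i)] $|M(\cP_s)|\ge|M(\cP_0)|+s$;
\item[(ii)] $\cP_s\setminus\cP_0$ consists of at most $7s$ rows, and at most one of them is a hole.
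\end{itemize}
This is a contradiction, because (i) forces $s\le\ell$.

Suppose that $\cP_s$ is given, so $s\le\ell$. Let $f$ be the hole in $\cP_s\setminus\cP_0$ if there is one, and any hole of $\cP_s$ otherwise. Let $g$ be another hole of $\cP_s$. All holes other than $f$ belong to $\cP_0$, so $g$ hits none of them. Moreover, $g$ misses at most $\ell+7s\le8\ell$ rows of $\cP_s$. Apply Lemma~\ref{lem:merge} with $8\ell$ in place of $\ell$ to obtain $g'$ and $F$. Form $\cP_{s+1}$ by repartitioning $f\cup g'\cup V(F)$ into $|F|+1$ edges and one further row. This gains at least one edge and creates at most seven new rows. Since $f$ has been replaced, only the further row can be a hole outside $\cP_0$. Thus (i) and (ii) hold for $s+1$.
\end{proof}

\section{Removing the assumption on $a_2$}

The proof of Theorem~\ref{thm:main} is complete. To cover small $a_2$ as well, we prove the following version of \cite[Theorem 1.6]{BM}, which has a better constant and holds for every $n$.

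\begin{theorem}\label{thm:one}
If $a_1>n-n/(4k)$, then $\nu(H)\ge\min\{n,a\}$.
\end{theorem}

As in \cite{BM}, we first match the vertices of $V_1$ that have low degree into a fixed partition of the other parts. The rainbow matching lemmas developed there are replaced by one application of Haxell's theorem.

\begin{theorem}\cite{Hax}\label{thm:hax}
Let $G$ be a $k$-uniform hypergraph with a vertex partition $A\cup B$ such that each edge has exactly one vertex in $A$. Suppose that for each nonempty $S\subseteq A$, no set of at most $(2k-3)(|S|-1)$ vertices of $B$ meets all the edges that meet $S$. Then $G$ has a matching that covers $A$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $p:=n-a_1<n/(4k)$, $q:=a-a_1$ and $U:=V_2\cup\dots\cup V_k$. Fix a partition $\cT$ of $U$ into $n$ crossing $(k-1)$-sets. Let $Z$ be the set of vertices of $V_1$ that are neighbors of fewer than $n/2$ members of $\cT$. Each member of $\cT$ has at most $p$ non-neighbors in $V_1$, so $|Z|\le2p$.

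Choose a maximal set $Z'\subseteq Z$, possibly empty, for which some $D\subseteq U$ with $|D|\le2k|Z'|$ meets all the edges that meet $Z'$. Since $|D|\le4kp<n$, there is a crossing $(k-1)$-set in $U\setminus D$. It has no neighbor in $Z'$, so $|Z'|\le p$ and $|D|\le2kp$. By the maximality of $Z'$, Theorem~\ref{thm:hax} applies to the subgraph of $H$ induced on $A:=Z\setminus Z'$ and $B:=U\setminus D$. We get a matching of $|Z\setminus Z'|$ edges that covers $Z\setminus Z'$ and avoids $D$.

Next we greedily add $\min\{q,|Z'|\}$ edges, each with one vertex in $Z'$ and exactly one in $D$. At each step, as $|D|+|Z|<n$, there is an uncovered crossing $k$-set $x$ with $x_1\in Z'$ and $x\cap D=\emptyset$. The sets $x\setminus\{x_i\}$ with $i\ge2$ have at least $q$ neighbors in total, all in $D$. Fewer than $q$ vertices of $D$ are covered, so one of these neighbors gives the next edge. The resulting matching $M$ has $|M|\le|Z|$, avoids $V_1\setminus Z$, and leaves at most $\max\{0,p-q\}$ vertices of $Z$ uncovered.

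Finally, extend the members of $\cT$ that avoid $V(M)$ to a partition $\cT'$ of $U\setminus V(M)$ into crossing $(k-1)$-sets. Then $|\cT'|\ge|V_1\setminus Z|$. Each vertex of $V_1\setminus Z$ is a neighbor of at least $n/2-2(k-1)p\ge p$ members of $\cT'$, and any set of more than $p$ vertices of $V_1$ contains a neighbor of every member of $\cT'$. By Hall's theorem we can match $V_1\setminus Z$ into $\cT'$. Together with $M$, this gives at least $n-\max\{0,p-q\}=\min\{n,a\}$ disjoint edges.
\end{proof}

\begin{corollary}\cite{BM}
For each $k\ge3$ and all sufficiently large $n$, we have $\nu(H)\ge\min\{n-1,a\}$.
\end{corollary}

\begin{proof}
Suppose that $H$ is deficient, $a_1\ge\dots\ge a_k$ and $n\ge4k^3$. Lemma~\ref{lem:count}(ii) and Theorem~\ref{thm:one} give $(k-1)a_2\ge a-a_1>n/(4k)-k$, so $a_2>n/(4k^2)$. For large $n$ this contradicts Theorem~\ref{thm:main} with $\e=1/(4k^2)$.
\end{proof}

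\end{document}
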